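\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{\overline}

\title{Hamiltonicity in graphs of bounded asteroidal number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asteroidal number measures how far a graph is from having the linear structure of an AT-free graph. It is bounded on cocomparability graphs, on graphs of bounded independence number, and on graphs with a bounded number of moplexes. Hamiltonicity is tractable on the first two classes, for quite different reasons, while its complexity under a bound on the asteroidal number alone has remained open.

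We show that, for every fixed $k$, \textsc{Hamiltonian Cycle}, \textsc{Hamiltonian Path}, \textsc{Longest Cycle}, \textsc{Longest Path} and \textsc{Path Cover} can be solved in deterministic time $2^{n^{o(1)}}$ on graphs of asteroidal number at most $k$. Hence these problems are not NP-hard for any $k$, unless all of NP can be solved within this time. The algorithm rests on a structural result. Every path in such a graph can be rerouted, keeping its ends and its vertex set, so that it decomposes recursively along cuts that have short descriptions and are crossed only within $n^{o(1)}$ complete bipartite subgraphs.
\end{abstract}

\section{Introduction}

Asteroidal triples were introduced by Lekkerkerker and Boland~\cite{LB}, who used them to single out the interval graphs among the chordal graphs. Graphs without such triples, the \emph{AT-free graphs}, retain much of the linear structure of interval graphs~\cite{COS}. The \emph{asteroidal number}~\cite{KKM} extends this class to a hierarchy that exhausts all graphs, with the AT-free graphs at level two. At every fixed level there are polynomial-time algorithms for \textsc{Independent Set}~\cite{BKKM}, for \textsc{Feedback Vertex Set}~\cite{KMT}, and for colouring with a fixed number of colours~\cite{KM}.

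Dallard, Ganian, Hatzel, Krnc and Milani\v{c}~\cite{DGHKM} approached this hierarchy through the \emph{moplexes} of Berry and Bordat~\cite{BB}. They proved that a graph with at most $k$ moplexes has asteroidal number at most $k$, and asked what algorithmic benefits a bounded number of moplexes brings. For two moplexes they found a contrast: \textsc{Max-Cut} stays NP-complete, whereas a Hamiltonian path always exists if the graph is connected.

Hamiltonicity is a conspicuous gap in this theory. Polynomial-time algorithms are known for Hamiltonian paths, Hamiltonian cycles and longest paths in cocomparability graphs~\cite{DDKS,DS,IN,MC}, and for Hamiltonian paths and cycles in claw-free AT-free graphs~\cite{BDK}. More recently, graphs of bounded independence number were settled as well~\cite{JK,FGJKSS}. The methods rely either on a global vertex ordering or on the fact that high connectivity forces a Hamiltonian cycle. Neither is available for bounded asteroidal number, and we know of no published algorithm or hardness result for any level $k\ge2$ of the hierarchy. For general graphs, time $2^{o(n)}$ has very recently been achieved~\cite{KKN}, but to our knowledge no bound $2^{n^{1-\delta}}$ with $\delta>0$ is known.

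Our main result treats all levels at once.

\begin{theorem}\label{thm:main}
Fix $k$. Given an $n$-vertex graph of asteroidal number at most $k$, with weights on its vertices and two distinct vertices $s,t$, an $s$--$t$ path of maximum weight can be found deterministically with $2^{g(n)}$ arithmetic operations, where
\[
g(n)=2^{O((\log n)^{2/3}\log\log n)}=n^{o(1)}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For every fixed $k$, \textsc{Hamiltonian Cycle}, \textsc{Hamiltonian Path}, \textsc{Longest Cycle}, \textsc{Longest Path} and \textsc{Path Cover} are solvable in time $2^{n^{o(1)}}$ on graphs of asteroidal number at most $k$. None of them is NP-hard on this class unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{n^{o(1)}})$.
\end{corollary}

By~\cite{DGHKM}, this applies in particular to graphs with at most $k$ moplexes and to all their induced subgraphs. We do not obtain polynomial time, which we leave as a conjecture.

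Theorem~\ref{thm:main} follows from a structural statement. Informally, a \emph{$c$-decomposition} of a path splits the vertex set of the graph recursively, to depth at most $c$. Each split can be described in $c$ elementary steps, and the edges of the path that cross it lie in $c$ complete bipartite subgraphs described along with it. The precise definition is in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:structure}
Fix $k$, and let $G$ be an $n$-vertex graph of asteroidal number at most $k$. For every path in $G$ there is a path with the same ends and the same vertex set that has a $c$-decomposition with $c=2^{O((\log n)^{2/3}\log\log n)}$.
\end{theorem}

The graph itself need not decompose in this way: already the cobipartite graphs have unbounded clique-width. It is the solution that must be adapted. We search for exchanges of edges that move part of the solution into a complete bipartite subgraph. When the search fails, the region it has explored is bounded by at most $k$ neighbourhoods. This yields a cut, except for edges in a few small balls, which we handle by recursion.

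Several tools have classical origins. The exchanges are built from P\'osa's rotations~\cite{Posa}, and the search resembles Woodall's hopping lemma~\cite{Woodall}. Section~\ref{sec:structure} is in the spirit of~\cite{BKKM,KKM}. The final dynamic programme counts paths by the labels of their ends, as Espelage, Gurski and Wanke~\cite{EGW} do for clique-width.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $B(v,r)$ for the ball of radius $r$ around $v$, and $C(Y)$ for the set of vertices adjacent to every vertex of $Y$. An edge \emph{leaves} a set if exactly one of its ends is in the set. An independent set $A$ is \emph{asteroidal} if, for every $a\in A$, the set $A\setminus\{a\}$ lies in one component of $G-N[a]$. The \emph{asteroidal number} is the largest size of such a set. It does not increase under taking induced subgraphs.

Throughout, $k\ge2$ is fixed, $G$ has asteroidal number at most $k$, and $\eps=1/(200k^2)$. Implicit constants depend only on $k$, and logarithms are binary. A vertex set $X$ is \emph{sparse} if $G[X]$ has maximum degree at most $\eps|X|$, and \emph{dense} if the complement of $G[X]$ does.

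\begin{theorem}[R\"odl~\cite{Rodl}]\label{thm:rodl}
For every graph $F$ and every $\eta>0$ there is $\delta>0$ such that every graph $J$ with no induced copy of $F$ has a set $X$ of at least $\delta|V(J)|$ vertices for which $J[X]$ or its complement has maximum degree at most $\eta|X|$.
\end{theorem}

This is usually stated for edge density; the form above follows by deleting vertices of large degree. Since $C_{2k+2}$ has an asteroidal set of size $k+1$, every set of $x$ vertices of $G$ has a sparse or dense subset of size $\Omega(x)$. We also use the theorems of Dilworth and Hall, Chernoff's bound, and the Ramsey bound that every graph on $b^a$ vertices has a clique of size $a$ or an independent set of size $b$.

Number the vertices of $G$ arbitrarily.

\begin{definition}
A \emph{scheme} is a sequence of vertex sets. Each member is an interval of the numbering, or arises from earlier members $Y,Y'$ as one of the following:
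\begin{itemize}[nosep]
\item $Y\cup Y'$ or $Y\setminus Y'$;
\item the set of vertices with at least $j$ neighbours in $Y$, for some $j$;
\item the union of the components of $G[Y]$ that meet $Y'$.
\end{itemize}
The scheme \emph{covers} an edge if, for some member $Y$, the edge joins $Y$ to $C(Y)$.
\end{definition}

There are $n^{O(c)}$ schemes of length $c\le n$. Appending $\{v\}$ covers all edges at $v$. If $V'$ is a member, then any scheme of $G[V']$ can be reproduced in $G$ at a constant factor in length, and it still covers the same edges.

\begin{definition}
A \emph{$c$-decomposition} of a path $P$ in $G$ is a rooted binary tree of depth at most $c$ whose nodes are vertex sets. The root is $V(G)$ and the leaves are singletons. Every other node is partitioned by its two children, and some scheme of length at most $c$ contains both children and covers all edges of $P$ between them.
\end{definition}

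\section{Structural properties}\label{sec:structure}

\subsection{Neighbourhoods and balls}

\begin{lemma}\label{lem:traces}
Let $I\cup\{r\}$ be independent, with $r\notin I$. If the sets $N(a)\cap N(r)$, $a\in I$, are pairwise incomparable under inclusion, then $|I|\le k$.
\end{lemma}

\begin{proof}
For distinct $a,a'\in I$, some common neighbour of $a'$ and $r$ lies outside $N[a]$. So $a'$ is in the component of $G-N[a]$ containing $r$, and $I$ is asteroidal.
\end{proof}

\begin{lemma}\label{lem:balls}
Every ball $B(v,r)$ is contained in $N[D]$ for some set $D$ of at most $2kr+1$ vertices.
\end{lemma}

\begin{proof}
We dominate the vertices at distance $i\ge1$ from $v$ by $2k$ vertices. Among those not yet dominated, choose $x$ whose neighbourhood at distance $i-1$ is inclusion-minimal. Add $x$ and one of these neighbours to $D$, and repeat. The chosen vertices $x$ are independent, and their neighbourhoods at distance $i-1$ are pairwise incomparable. Thus each of them has a shortest path to $v$ avoiding the closed neighbourhood of any given other one. They form an asteroidal set, so there are at most $k$.
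\end{proof}

\begin{lemma}\label{lem:separate}
Let $Z\subseteq V(G)$. For at least half of the vertices $v\in Z$, no component of $G-N[v]$ contains more than $(1-\eps)|Z|$ vertices of $Z$.
\end{lemma}

\begin{proof}
Otherwise choose $k+1$ of the remaining vertices independently at random. A given one misses the large component of a given other one with probability at most $2\eps$. As $2\eps k(k+1)<1$, some choice is an asteroidal set of size $k+1$.
\end{proof}

\subsection{The order defined by a core}

A \emph{core} is a vertex set $\Pi$ such that $G[\Pi]$ has connectivity at least $|\Pi|/4$. A vertex $p$ is \emph{light} if $|N[p]\cap\Pi|<|\Pi|/(10k)$, and \emph{heavy} otherwise. For light $p$, let $R(p)$ be the component of $G-N[p]$ containing $\Pi\setminus N[p]$, and let $U(p)=V(G)\setminus N[R(p)]$. For light $p,q$, write $q\preceq p$ if $q\in U(p)$.

\begin{lemma}\label{lem:order}
Let $p$ and $q$ be light.
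\begin{enumerate}
\item $N(U(p))\subseteq N(R(p))\subseteq N(p)$, and $U(p)\cap\Pi=\emptyset$.
\item If $q\preceq p$, then $R(p)\subseteq R(q)$ and $U(q)\subseteq U(p)$. Thus $\preceq$ is a quasi-order.
\item An independent set of pairwise incomparable light vertices has size at most $k$.
\item If $q\preceq p$, then $p$ is no farther from $\Pi$ than $q$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions in (i) are immediate, and every vertex of $\Pi$ has a neighbour in $\Pi\setminus N[p]$. In (ii), the set $R(p)$ is connected, avoids $N[q]$ and meets $\Pi$. In (iii), each vertex lies in $R(p)$ for every other vertex $p$ of the set, so the set is asteroidal. For (iv), a shortest path from $q$ to $\Pi$ leaves $U(p)$, and its first vertex outside $U(p)$ is adjacent to $p$.
\end{proof}

\section{Rerouting a cycle}\label{sec:reroute}

From now on, $n$ is the order of the graph in Theorem~\ref{thm:structure}, which we may assume to be sufficiently large.

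An \emph{instance} consists of a graph $G$ of asteroidal number at most $k$, a cycle $H$ on at most $n$ vertices, and a set of \emph{free} edges of $H$. The free edges belong to $G$, but the rest of $H$ need not. A vertex has one \emph{slot} for each free edge at it, and is \emph{live} if it has a slot. A vertex set is \emph{closed} if no free edge leaves it. We maintain a scheme and use two operations.
\begin{itemize}
\item To \emph{reroute} is to replace free edges by other edges of $G$, which become free, so that $H$ remains a cycle on the same vertex set. This changes the number of slots of no vertex.
\item To \emph{freeze} an edge covered by the scheme is to declare it no longer free.
\end{itemize}
The \emph{cost} of a procedure is the number of members it appends to the scheme. Any edge can be frozen at cost one. Rerouting \emph{inside} $W$ replaces only edges with both ends in $W$, and therefore creates only such edges.

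A \emph{dart} is a free edge directed from its \emph{tail} to its \emph{head}. A \emph{matching} is a set of darts with no common ends, and a \emph{triple} is a matching of size three. Any $x$ darts contain a matching of size at least $x/6$. We write $\rev\Delta$ for the set of reversed darts of $\Delta$, and $\Delta\to\Delta'$ if every tail of $\Delta$ is adjacent to every head of $\Delta'$. Note that $\Delta\to\Delta'$ implies $\rev{\Delta'}\to\rev\Delta$.

\subsection{Exchanges}

\begin{lemma}\label{lem:exchange}
Let $F_1\to F_2\to\dots\to F_\ell\to F_1$ be pairwise edge-disjoint triples. We can reroute by deleting two darts from each $F_i$ and, for each arrow, joining the two freed tails on its left to the two freed heads on its right by two disjoint edges.
\end{lemma}

\begin{proof}
Two darts $(a,b),(a',b')$ of $F_1$ point the same way along $H$. Delete them and add an auxiliary edge $bb'$. This gives a path on $V(H)$ with ends $a,a'$.

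Suppose we have a path whose ends $p,q$ are tails of $F_i$, with $i<\ell$. Two darts of $F_{i+1}$ point the same way along it. After possibly swapping $p$ and $q$, the path reads $p\cdots a_1b_1\cdots a_2b_2\cdots q$, where $a_1,a_2$ are their tails. Replace these darts by $pb_2$ and $qb_1$. The result is the path
\[
a_2\cdots b_1\,q\cdots b_2\,p\cdots a_1,
\]
whose ends are tails of $F_{i+1}$.

Finally the ends are tails of $F_\ell$, so they are adjacent to $b$ and $b'$. Delete the auxiliary edge and join the two resulting paths crosswise into a cycle.
\end{proof}

A \emph{bundle} is a matching of $\tau=\lceil100\log n\rceil$ darts. A \emph{route} is a possibly empty sequence of bundles $\beta_1\to\dots\to\beta_\ell$ in which every edge occurs at most $2\log(2n)$ times. Reversing the order and all darts of a route gives another route.

Lemma~\ref{lem:exchange} also applies to a cyclic sequence made of at most four routes and at most twenty pairwise edge-disjoint triples. Indeed, each bundle has at least $\tau-60\ge24\log(2n)$ edges outside the triples, and each edge lies in at most $8\log(2n)$ bundles. By Hall's theorem, the bundles can be replaced by pairwise edge-disjoint triples. We call this rerouting the \emph{exchange} along the sequence.

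\subsection{Ladders}

\begin{definition}
A \emph{ladder of size $x$} is a matching partitioned into sets $E_1,\dots,E_4$ of $x$ darts each, together with vertices $r,p_1,p_2,p_3$ such that the following holds. Let $A_i$ and $Y_i$ be the sets of tails and heads of $E_i$, and let $S_h=N(p_h)\cap N(r)$. Then $Y_i\subseteq S_h$ and $A_j\subseteq C(S_h)$ whenever $i\le h<j$.
\end{definition}

In particular, $Y_i$ is completely joined to $A_j$ for $i<j$, and all these edges can be covered at constant cost.

\begin{lemma}\label{lem:findladder}
Let $\Delta$ be a matching of $x$ darts, where $x$ is sufficiently large.
\begin{enumerate}
\item If some vertex $r$ is adjacent to all heads and to no tail of $\Delta$, then $\Delta$ contains a ladder of size $\Omega(x)$, or it has a dense set of $\Omega(x)$ tails.
\item If the heads of $\Delta$ lie in $C(D)$, where $1\le|D|\le6$, then $\Delta$ contains a ladder of size $\Omega(x)$, or a triple $F'$ with tails in $C(D)$, or disjoint triples $F',F''$ with $F'\to\rev{F''}$.
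\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Theorem~\ref{thm:rodl}, we may assume that there is a sparse set of $\Omega(x)$ tails, not containing $r$. At least half of its $7k$-tuples consist of distinct, pairwise non-adjacent vertices. Order the tails by inclusion of their sets $N(a)\cap N(r)$. By Lemma~\ref{lem:traces} and Dilworth's theorem, each such tuple contains a chain of seven tails. So there are $\Omega(x^7)$ such chains.

Fix the second, fourth and sixth vertices $p_1,p_2,p_3$ so that $\Omega(x^4)$ chains remain. Each of the other four positions is then taken by $\Omega(x)$ different tails. Choose disjoint sets $E_1,\dots,E_4$ of equal size $\Omega(x)$ among the corresponding darts. The head of a dart with tail $a$ lies in $N(a)\cap N(r)$, so this is a ladder.

(ii) If fewer than three tails lie in $C(D)$, some $r\in D$ is non-adjacent to $\Omega(x)$ tails, and (i) applies. A large dense set contains a clique of size six, which gives $F'$ and $F''$.
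\end{proof}

\section{Decomposing a path}\label{sec:decompose}

Put
\[
K=\bigl\lceil2^{(\log n)^{1/3}}\bigr\rceil,\qquad L=\bigl\lceil2^{(\log n)^{2/3}}\bigr\rceil.
\]
Thus every fixed power of $\log n$ is less than $K$, and every fixed power of $K$ is less than $L$. Let $\rho(w)=2$ for $w\le L$, and $\rho(w)=\rho(w/K)+\lceil2\log n\rceil$ otherwise. Then $\rho$ is non-decreasing and $\rho(n)=O(\log^2n)$.

To \emph{peel} a vertex $v$ in an instance with at most $w$ vertices is to obtain, by rerouting and freezing, a closed member $X$ of the scheme with
\[
N[v]\subseteq X\subseteq B(v,\rho(w)-1).
\]
Let $f(w)$ be the least cost that always suffices. Freezing every edge shows that $f(w)\le w+O(1)$. Most of this section is devoted to a much better bound.

\begin{proposition}\label{prop:peel}
$f(n)\le2^{O((\log n)^{2/3}\log\log n)}$.
\end{proposition}

Fix $w$ with $L<w\le n$ and an instance with at most $w$ vertices. Put $\rho'=\rho(w/K)$ and $d=\rho'+2k+3$. Let $\varphi=f(w/L)+L^{c_1}$, where $c_1$ is a sufficiently large constant. A set $X$ is \emph{$r$-local} to $Z$ if every edge of $G$ leaving $X$ has an end within distance $r$ of $Z$.

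\subsection{Finding a route or a cut}

Fix a constant $c_0\ge1000$ so large that, for every sufficiently large core $\Pi$, any $c_0/2$ heavy vertices include six with $\Omega(|\Pi|)$ common neighbours in $\Pi$. Such a constant exists by averaging.

\begin{lemma}\label{lem:closure}
Let $\Pi$ be a core, let $W\subseteq V(G)$, and let $\Sigma$ be a set of darts whose tails are within distance $3$ of $\Pi$. Let some free edges, none of them in $\Sigma$, be called \emph{protected}. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is a sequence $\beta_1\to\dots\to\beta_\ell\to\Delta$, consisting of a possibly empty route without protected edges and a matching $\Delta$ of size $c_0$. Its first term is contained in $\Sigma$, and all other terms lie inside $W$. Either all edges of $\Delta$ are protected, or none is and the tails of $\Delta$ form a clique or are all heavy.
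\item At cost $O(\varphi)$, by freezing and by rerouting inside $W$, we obtain a member $X$ of the scheme that is $d$-local to $\Pi$ and satisfies $|X\cap\Pi|\le|\Pi|/10$. No free edge inside $W$ leaves $X$. Every dart of $\Sigma$ has been frozen, or is still present and has its tail in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=L(2\rho'+1)+3$, and let $\theta=L^{O(1)}$ be sufficiently large.

\smallskip\noindent\emph{The search.}
We construct \emph{families}. A family is a matching of $t\tau$ unprotected darts whose tails are light, independent and form a chain under $\preceq$. We list it in increasing order and divide it into $t$ consecutive bundles. Its first tail is its \emph{pivot}. Let $R$ be the intersection of the sets $R(p)$ over all pivots so far; initially $R=V(G)$.

The darts of $\Sigma$ with tails in $R$ form a \emph{pool}. Every bundle $\beta$ of a family also has a pool, consisting of the darts inside $W$ with tail in $R$ and with head adjacent to all tails of $\beta$. The \emph{level} of a dart is the number of families containing it. We shall see that levels never exceed $\log(2n)$.

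While some pool has at least $\theta$ darts, choose in it a matching of $\Omega(\theta/\log n)$ darts of the same level. If this matching contains a set $\Delta$ as in (a), stop. Otherwise, by Ramsey's theorem, it contains $2kt\tau$ unprotected darts with light, independent tails. By Lemma~\ref{lem:order}(iii) and Dilworth's theorem, $2t\tau$ of these tails form a chain. Make the upper half a new family.

The tails of the lower half now leave $R$ for ever, so the search terminates. Moreover, for every dart that moves up from a level, another dart stays at that level for ever. At most $2n/2^j$ darts therefore reach level $j$, which proves the bound on levels. If we stopped with a set $\Delta$, trace back the pools from which $\Delta$ and the successive families were chosen. This gives the route in (a).

Assume from now on that all pools have fewer than $\theta$ darts, and let $R_0$ be the final value of $R$. A new pivot $p'$ lies in $R(p)$ for every earlier pivot $p$, so it is non-adjacent to $p$ and $p'\not\preceq p$. By Lemma~\ref{lem:order}(iii), there are $k'\le k$ maximal pivots. Call their families \emph{active}. These pivots alone determine $R_0$.

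All tails in families are within distance $2k+1$ of $\Pi$. Indeed, by Lemma~\ref{lem:order}(iv), no tail is farther from $\Pi$ than the pivot of its family. A new pivot is within distance $3$ of $\Pi$ or within distance $2$ of a tail of an earlier family. The pivots that are farther from $\Pi$ than all earlier ones are pairwise incomparable, again by (iv), so there are at most $k$ of them.

\smallskip\noindent\emph{The cut.}
Let $T_i$ be the set of vertices adjacent to all tails of some bundle of the $i$th active family. Freeze the pool of $\Sigma$ and the pools of all bundles of active families. Then
\begin{equation}\label{eq:thick}
\text{no free edge inside $W$ joins a vertex of $T_i$ to a vertex of $R_0$.}
\end{equation}
All later rerouting will take place inside $W\cap R_0$, where the vertices of $T_i$ have no free edges. So \eqref{eq:thick} remains true.

For $i=1,\dots,k'$ in turn, we choose a tail $z_i$ of the $i$th active family and a set $P_i$, and put
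\[
R_i=(R_{i-1}\cap R(z_i))\setminus P_i.
\]
Let $a_1\preceq\dots\preceq a_t$ be the last tails of the bundles of this family. If $a_j\preceq a_{j-1}$ for some $j$, put $z_i=a_j$ and $P_i=\emptyset$. All tails of the $j$th bundle then have the same set $R(\cdot)$, so $N(R(z_i))\subseteq T_i$.

Otherwise, let $h(u)$ be the least $j$ with $u\in U(a_j)$, or $t+1$ if there is none. Then $h(a_j)=j$. If $uu'$ is an edge and $h(u')\ge h(u)+2$, then $u'\in T_i$: the edge leaves $U(a)$ for every tail $a$ of bundle number $h(u)+1$. Hence $h$ changes by at most one along each edge of
\[
G_i=G\bigl[(R_{i-1}\setminus T_i)\cup\{a_1,\dots,a_t\}\bigr].
\]
So $G_i$ contains $L$ disjoint balls of radius $\rho'$, centred at vertices $a_j$, on which $3\le h\le t-1$. One of them has at most $w/L$ vertices; let $z_i$ be its centre. Peel $z_i$ in the subgraph induced by this ball, regarding as free only the free edges inside $W\cap R_{i-1}$. Let $P_i$ be the resulting set. It contains the closed neighbourhood of $z_i$ in $G_i$, and all edges of $G_i$ leaving it lie in the ball.

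Put $X=V(G)\setminus R_{k'}$. Suppose that a free edge $uu'$ inside $W$ has $u\in X$ and $u'\notin X$.

If $u\notin R_0$, then $u\notin R(p)$ for the pivot $p$ of some active family, say the $i$th. As $u'\in R(z_i)\subseteq R(p)$, the vertex $u$ is adjacent to $p$ and lies in $N(R(z_i))$. Thus $u\in T_i$: this is immediate in the first case above, and in the second $h(p)=1$ and $h(u)\ge3$. This contradicts \eqref{eq:thick}.

So $u\in R_{i-1}\setminus R_i$ for some $i$, and $u,u'\notin T_i$ by \eqref{eq:thick}. Either $u\in P_i$ or $u\in N(R(z_i))$. This rules out the first case. In the second, $N(R(z_i))\subseteq N(z_i)$ gives $u\in P_i$ in any event. Later steps reroute only inside $R_i$, so $uu'$ was a free edge leaving $P_i$ just after step $i$, a contradiction.

The set $X$ is the union of the sets $V(G)\setminus R(z_i)$ and $P_i$, so it is $d$-local to $\Pi$. Each $P_i$ lies in $U(a_t)$ for the last tail $a_t$ of its family, and hence avoids $\Pi$. Therefore $X\cap\Pi\subseteq\bigcup_iN[z_i]$, and $|X\cap\Pi|\le|\Pi|/10$. The darts of $\Sigma$ that were not frozen have their tails outside $R_0$ and were not rerouted. The cost is $O(f(w/L))+L^{O(1)}$.
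\end{proof}

\subsection{Cutting a ladder}

When a procedure replaces a closed set $W$ by closed subsets, we compare each subset $W'$ with the initial state of $W$. We say that $W'$ has \emph{lost} the slots of vertices in $W\setminus W'$, as well as those removed by freezing. To \emph{split} $W$ by $X$ is to replace it by $W\cap X$ and $W\setminus X$, which must be closed. We allow the trivial split $X=\emptyset$.

\begin{lemma}\label{lem:ladder}
Let a closed set $W$ contain a ladder of sufficiently large size $x$. At cost $O(\varphi)$, we can reroute inside $W$, freeze edges, and split $W$ by a set $d$-local to the vertices of the ladder, so that the following holds.
\begin{enumerate}
\item Each part has lost $\Omega(x)$ slots of vertices of the ladder.
\end{enumerate}
If all heads of the ladder lie in a member $S$ of the scheme, we can instead achieve the following.
\begin{enumerate}[resume]
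\item Each part has lost $\Omega(x)$ slots of $S$; or $W$ has not been split and no longer contains a matching of $c_0$ darts with all ends in $C(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Append $S_1$ and $S_3$ to the scheme. We perform up to $\lfloor x/20\rfloor$ rounds. In each round, the edges of $E_2\cup E_3$ that have never been deleted are protected. A round deletes at most four of them, so at least $x/2$ remain in each of $E_2$ and $E_3$. Let $\Pi$ consist of $\lceil x/2\rceil$ heads of protected darts of $E_2$ and equally many tails of protected darts of $E_3$. These two sets are completely joined, so $\Pi$ is a core.

Apply Lemma~\ref{lem:closure}, with $\Sigma$ the set of darts in $W$ with head in $Y_1$. In outcome (b), split $W$ by $X$ and stop. The part $W\setminus X$ has no slot in $Y_1$, while $W\cap X$ misses most of $\Pi\cap Y_2$. Both (i) and (ii) hold.

In outcome (a), there is a sequence of arrows from a subset of $\Sigma$ to a term whose tails all lie in
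\begin{equation}\label{eq:types}
A_2\cup A_3\qquad\text{or all lie in}\qquad Y_1\cup Y_2\cup Y_3.
\end{equation}
If $\Delta$ is protected, take a suitable triple in it. If its tails are heavy, three of them have $\Omega(x)$ common neighbours in $\Pi$, so one more arrow leads to a suitable triple of protected darts. If its tails form a clique, take disjoint triples $F,F^*\subseteq\Delta$. Follow the route to $F$, use $F\to\rev{F^*}$, and return along the reversed route. The last term then has its tails in $Y_1$.

In the first case of \eqref{eq:types}, the last term has an arrow to the first. Exchange along this cyclic sequence and freeze the two edges created by that arrow. They are covered by $S_1$ and have an end in $Y_1$.

Consider the second case. For (ii), we may assume that $W$ has a matching of $c_0$ darts with all ends in $C(S)$. Insert a triple from it between the last term and the first. Exchange, and freeze the four edges created at this triple. They are covered by $S$ and have an end in $S$.

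For (i), apply Lemma~\ref{lem:closure} again, to the same cycle and the same core, starting from the darts with head in $A_4$. Outcome (b) finishes the proof as before. Outcome (a) gives, symmetrically, a sequence ending with tails all in $Y_2\cup Y_3$ or all in $A_2\cup A_3\cup A_4$. In the former case it closes up by itself, through an arrow covered by $S_3$. In the latter case the two sequences close up together: the first ends with an arrow to heads in $A_4$, and the second with an arrow to heads in $Y_1$. Exchange, and freeze the edges created by these closing arrows.

At most four routes occur. Each individual triple is chosen from hundreds of available darts, so these triples can be taken pairwise edge-disjoint. Thus all the exchanges are valid. Every completed round freezes at least two of the required slots at no cost, so after the last round the trivial split suffices.
\end{proof}

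\subsection{Making progress on an arbitrary set}

\begin{lemma}\label{lem:progress}
Let $W$ be a closed member of the scheme, and let $Z$ be a set of $m\ge1$ live vertices of $W$. By rerouting inside $W$, freezing, and successive splits by sets $(d+2)$-local to $Z$, we can partition $W$ into closed members of the scheme so that one of the following holds.
\begin{enumerate}
\item The cost is $K^{O(1)}\varphi$, and each part has lost $\Omega(m/K^5)$ slots within distance $2$ of $Z$.
\item The cost is $K^{O(1)}\varphi+O(f(w/K))$, and each part has lost $\Omega(m)$ slots of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m\le L$, freeze all edges at $Z$. So let $m>L$. If some rerouting inside $W$ produces a ladder in $W$ of size at least $m/K^5$, with all vertices within distance $2$ of $Z$, then Lemma~\ref{lem:ladder}(i) gives (i). We may thus assume that
\begin{equation}\label{eq:noladder}
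\text{no rerouting inside $W$ produces such a ladder.}
\end{equation}
This remains true after rerouting and freezing. Let $Z^+$ be the set of initially live vertices of $W\cap N[Z]$.

\medskip\noindent\textbf{Case 1: $Z^+$ contains a dense set $P$ with $|P|\ge m/K^4$.}

Divide $P$ into a lower half $P_1$ and an upper half $P_2$ by the numbering. Then $P_2$ is a core. By Chernoff's bound, there is a sample of $O(\log n)$ vertices of $P_1$ that estimates, for every vertex of $G$, the fraction of $P_1$ adjacent to it to within $1/50$. Let $Q$ consist of the vertices that are numbered no higher than the last vertex of $P_1$ and are adjacent to at least $95\%$ of the sample. This set costs $O(\log n)$. It contains $P_1$, avoids $P_2$, and any six of its vertices have at least $|P_1|/2$ common neighbours in $P_1$.

Call a free edge in $W$ a \emph{leg} if it leaves $Q$. Reroute so that the number of legs is minimum. Apply Lemma~\ref{lem:closure} to the core $P_2$ and the set $W\setminus Q$, with no protected edges, and with $\Sigma$ the legs directed into $Q$. In outcome (b), split $W$ by $X\cup Q$. One part contains $P_1$ and the other contains nine tenths of $P_2$, so (i) holds.

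We show that outcome (a) is impossible. Choose disjoint triples $F,F^*\subseteq\Delta$ such that $F\to\rev{F^*}$, or such that their six tails have $\Omega(|P|)$ common neighbours in $P_2$. In the latter case, apply Lemma~\ref{lem:findladder}(ii) to a matching of darts with heads among these common neighbours. By \eqref{eq:noladder}, we get
\[
F\to F'\to\rev{F^*}\qquad\text{or}\qquad F\to F'\to\rev{F''}\to\rev{F^*},
\]
where the heads of $F'$ and $F''$ lie in $P_2$. Together with the route and its reverse, this leads from a triple $F_1\subseteq\Sigma$ to the reverse of another triple $F_1^*\subseteq\Sigma$. The six heads of $F_1$ and $F_1^*$ have at least $|P_1|/2$ common neighbours in $P_1$. So the same argument leads from $\rev{F_1^*}$ back to $F_1$, through one or two triples with heads in $P_1$. All these triples can be chosen pairwise edge-disjoint.

Exchange along this cyclic sequence. A new edge can be a leg only if it comes from the arrow leaving one of the two triples playing the role of $F'$. One of its ends is then the tail of a deleted dart of $F'$ or $F''$ that was itself a leg, and distinct new legs correspond to distinct such darts. Four further legs are deleted from $F_1$ and $F_1^*$. This contradicts minimality.

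\medskip\noindent\textbf{Case 2: $Z^+$ contains no such set.}

By Theorem~\ref{thm:rodl}, every set of $\Omega(m/K^3)$ vertices of $Z^+$ now has a sparse subset of size $\Omega(m/K^3)$. We shall remove all slots of the vertices with many neighbours in $Z$, and then peel a small ball.

\smallskip\noindent\emph{Covering the vertices with many neighbours in $Z$.}
Let $u$ have at least $m/K^3$ neighbours in $Z$, and take a sparse set $D$ of $\Omega(m/K^3)$ of them. At least half of the $(k+2)$-tuples from $D$ are independent sets of size $k+2$. By Lemma~\ref{lem:traces}, each of these contains distinct $r,a,a'$ with $a'\in C(N(a)\cap N(r))$. Hence, for $\Omega(m^2/K^6)$ pairs $a,r\in Z$, the set $S=N(a)\cap N(r)$ contains $u$ and satisfies
\begin{equation}\label{eq:rich}
|Z\cap C(S)|=\Omega(m/K^3).
\end{equation}
Choosing greedily, we find a collection $\mathcal S$ of $O(K^6\log n)$ such sets that contains every such $u$ in its union. Append them to the scheme.

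We maintain a current part $W'$, initially $W$. After each split, $W'$ becomes the side with more slots of $Z$. The other side has lost $\Omega(m)$ slots of $Z$ and is not touched again. As soon as $W'$ has lost $m/K^4$ slots of $Z$, we stop with (i). We claim that until then,
\begin{equation}\label{eq:capacity}
\text{for each $S\in\mathcal S$, the part $W'$ has a matching of $c_0$ darts with all ends in $C(S)$.}
\end{equation}
By \eqref{eq:rich}, $W'$ has a matching of $\Omega(m/K^3)$ darts with heads in $Z\cap C(S)$. If \eqref{eq:capacity} fails, their tails include a sparse set $D$ of size $\Omega(m/K^3)$ outside $C(S)$. Every $s\in S$ is adjacent to all the heads. By Lemma~\ref{lem:findladder}(i), \eqref{eq:noladder} and the assumption of Case~2, it is adjacent to all but at most $\eps|D|$ vertices of $D$. In particular, $D\cap S=\emptyset$.

For each $u\in D$, choose $s_u\in S$ non-adjacent to $u$. Now choose $k+1$ random vertices of $D$. With probability at least $1-3\eps k(k+1)>0$, they are distinct and independent, and for each chosen $u$ the vertex $s_u$ is adjacent to all the others. This is an asteroidal set of size $k+1$, a contradiction that proves \eqref{eq:capacity}.

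\smallskip\noindent\emph{Removing their slots.}
Consider each $S\in\mathcal S$ in turn. Suppose that $W'$ has $s>L$ slots in $S$. Take a triple $F$ in $W'$ with all ends in $C(S)$, and a matching of $\Omega(s)$ darts on other edges of $W'$ with heads in $S$. Apply Lemma~\ref{lem:findladder}(ii), with $D$ the heads of $F$. It gives a ladder of size $\Omega(s)$ with heads in $S$, or one of the cyclic sequences
\[
F'\to F\to F',\qquad F'\to\rev{F''}\to F\to F'.
\]
For a cyclic sequence, exchange and freeze the two edges created by the last arrow. They are covered by $S$, so $s$ decreases at no cost. For a ladder, which lies within distance $2$ of $Z$, apply Lemma~\ref{lem:ladder}(ii). By \eqref{eq:capacity}, either we stop or $s$ decreases by a constant factor. Thus $O(\log n)$ ladders occur for each $S$. Once $s\le L$, freeze the remaining edges of $W'$ at $S$. The total cost so far is $K^{O(1)}\varphi$.

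\smallskip\noindent\emph{Peeling a ball.}
If we have not stopped, then $W'$ has no slot in $\bigcup\mathcal S$. Put $G'=G-\bigcup\mathcal S$ and $Z'=Z\cap V(G')$, so that $|Z'|\ge m/2$. Every vertex of $G'$ has fewer than $m/K^3$ neighbours in $Z$. By Lemma~\ref{lem:balls}, every ball of radius $2\rho'$ in $G'$ contains at most $m/K^2$ vertices of $Z'$.

At least $m/4$ vertices satisfy the conclusion of Lemma~\ref{lem:separate} for $G'$ and $Z'$. Among them we can therefore choose $K$ whose balls of radius $\rho'$ in $G'$ are disjoint. One such ball has at most $w/K$ vertices. Peel its centre in this ball, regarding as free only the free edges of $W'$. This gives a set $X$ that no free edge of $W'$ leaves.

The set $X$ contains at most $m/K^2$ vertices of $Z'$, and each component of $G'-X$ contains at most $(1-\eps)|Z'|$. Some union $U$ of these components contains between $\eps|Z'|$ and $(1-\eps)|Z'|$ vertices of $Z'$. Indeed, take a single component if possible, and otherwise the components meeting a suitable initial interval of the numbering. Every edge of $G$ leaving $U$ has an end in $X$ or in $\bigcup\mathcal S\subseteq N[Z]$. Splitting $W'$ by $U$ gives (ii).
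\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Proposition~\ref{prop:peel}]
Let $w>L$ and $\rho=\rho(w)$. To peel $v$, we may restrict the instance to $B(v,\rho)$. We refine a partition into closed sets, starting with a single part. A part is \emph{long} if it contains a vertex at distance $\rho$ from $v$. A slot at distance $i$ from $v$ has weight $2^{-i}$.

Suppose that a long part has a slot in $N[v]$. Its total weight $\omega$ is then at least $1/2$. The slots at distance more than $\log(8n)$ weigh at most $1/4$ in total. So, for some $i\le\log(8n)$, the set $Z$ of live vertices of this part at distance $i$ satisfies $|Z|2^{-i}=\Omega(\omega/\log n)$. Apply Lemma~\ref{lem:progress} to $Z$. Each new part has weight at most $(1-K^{-6})\omega$ in outcome (i), and at most $(1-\Omega(1/\log n))\omega$ in outcome (ii). As $\omega\le2n$, a nested sequence of parts involves $K^{O(1)}$ applications, of which $O(\log^2n)$ have outcome (ii).

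There are never more than $k$ long parts. Since $\log(8n)+d+2\le\rho-2$, locality implies that adjacent vertices at distance at least $\rho-1$ from $v$ lie in the same part. Choose a vertex at distance $\rho$ in each long part. A shortest path from one of them to $v$ avoids the closed neighbourhoods of the others, so these vertices form an asteroidal set. Consequently, the parts to which we apply Lemma~\ref{lem:progress} form at most $k$ nested sequences.

When no long part has a slot in $N[v]$, let $X$ be the union of $N[v]$ and all parts that are not long. This set is closed and lies in $B(v,\rho-1)$. We have shown that
\begin{equation}\label{eq:rec}
f(w)\le O(\log^2n)\,f(w/K)+K^{O(1)}\bigl(f(w/L)+L^{O(1)}\bigr).
\end{equation}
Let $\alpha=c_2\log\log n/(\log n)^{1/3}$ for a large constant $c_2$. Then $K^\alpha\ge(\log n)^{c_2}$ and $L^\alpha\ge K^{c_2}$. Starting from $f(w)\le L+O(1)$ for $w\le L$, induction with \eqref{eq:rec} gives $f(w)\le L^{c_2}w^\alpha$ for $1\le w\le n$. Taking $w=n$ completes the proof.
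\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We may assume that the path has at least three vertices. Declare its edges free, and close it to a cycle by one additional edge that is not free. After any rerouting, deleting this edge leaves a path with the original ends and vertex set.

Start with the single part $V(G)$. Whenever a part has live vertices, apply Lemma~\ref{lem:progress} with $w=n$ and with $Z$ the set of all of them. Each resulting part continues with its own copy of the scheme. Parts without live vertices are repeatedly halved by the numbering.

The nontrivial splits form a binary tree. Along a branch there are $K^{O(1)}$ applications of Lemma~\ref{lem:progress}, of which $O(\log n)$ have outcome (ii). By Proposition~\ref{prop:peel}, the scheme of each branch has length $2^{O((\log n)^{2/3}\log\log n)}$, and this also bounds the depth. After a split, all rerouting stays inside the parts. So every edge of the final path between two children was frozen before their parent was split, and is covered by the scheme at that time.
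\end{proof}

\section{The algorithm}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be the bound in Theorem~\ref{thm:structure}. Let $\mathcal A$ be a list of vertex sets, whose entries we call \emph{labels}. A \emph{system} in $W$ is a collection of vertex-disjoint paths of $G[W]$ in which every end receives a label containing it. A one-vertex path has two ends. The \emph{profile} of a system records, for each unordered pair of labels, the number of paths with these labels at their ends.

We define a recursive procedure that takes $W$ and $\mathcal A$ and returns at most one system per profile. Whenever two systems have the same profile, it keeps a heavier one. If $|W|=1$, it considers all systems. Otherwise, unless the recursion has reached depth $c$, it does the following for every scheme of length at most $c$ and every member $X$ with $\emptyset\ne X\subsetneq W$.
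\begin{enumerate}
\item For each member $Y$, append the two new labels $Y$ and $C(Y)$ to $\mathcal A$.
\item Call the procedure on $X$ and on $W\setminus X$, and form all unions of one returned system from each side.
\item Repeatedly, and in all possible ways, join two distinct paths by an edge from an end with a new label $Y$ to an end with the corresponding label $C(Y)$.
\item Retain the systems that use only the old labels.
\end{enumerate}
We call the procedure on $V(G)$ with the labels $\{s\}$ and $\{t\}$, and read off the system consisting of a single $s$--$t$ path.

The edges used in step (iii) exist by the definition of $C(Y)$, so everything returned is a system. Which profiles can be obtained by joining depends only on the initial profile, so discarding lighter systems is harmless.

By Theorem~\ref{thm:structure}, some optimal path $P$ has a $c$-decomposition. Consider the recursive calls that follow it. Every edge of $P$ crosses exactly one split and is covered by the scheme of that split. Label its ends accordingly. The restriction of $P$ to each node is then a system. By induction from the leaves, the procedure returns at each node a system with the same profile and at least the same weight. At the root this is an optimal path.

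There are at most $2c^2+2$ labels, and hence $n^{O(c^4)}$ profiles. The recursion has depth at most $c$ and branches in $n^{O(c)}$ ways. The total number of operations is $n^{O(c^4)}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Use unit weights and try all pairs $s,t$. This finds a longest path. Trying adjacent pairs and retaining paths with at least three vertices finds a longest cycle. The two Hamiltonian problems are special cases. For $p\le n$, a graph can be covered by at most $p$ disjoint paths if and only if it has a Hamiltonian path after $p-1$ universal vertices are added. Adding them keeps the asteroidal number at most $k$, as $k\ge2$. Finally, the bound $2^{n^{o(1)}}$ is preserved by polynomial-time reductions.
\end{proof}

\section{Concluding remarks}

Graphs with two moplexes are already rich enough to make \textsc{Max-Cut} NP-complete~\cite{DGHKM}. Our results show that Hamiltonicity behaves differently at every level of the moplex hierarchy, and of the larger asteroidal hierarchy, unless NP has algorithms running in time $2^{n^{o(1)}}$. We expect that more is true.

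\begin{conjecture}
For every fixed $k$, \textsc{Longest Path} and \textsc{Hamiltonian Cycle} are solvable in polynomial time on graphs of asteroidal number at most $k$.
\end{conjecture}

A natural intermediate goal is to prove Theorem~\ref{thm:structure} with $c$ polylogarithmic in $n$. The algorithm of Section~\ref{sec:algorithm} would then run in quasi-polynomial time. In our proof, the loss comes from the two places where a ball is peeled recursively, in Lemmas~\ref{lem:closure} and~\ref{lem:progress}.

Our exchanges preserve a single cycle, but not a prescribed pairing of several terminals. It would be interesting to know whether Theorem~\ref{thm:structure} extends to a fixed number of disjoint paths with prescribed ends.

\begin{thebibliography}{99}\small

\bibitem{BB} A.~Berry and J.-P.~Bordat. Separability generalizes Dirac's theorem. \emph{Discrete Appl. Math.} 84:43--53, 1998.

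\bibitem{BDK} A.~Brandst\"adt, F.~F.~Dragan, and E.~K\"ohler. Linear time algorithms for Hamiltonian problems on (claw, net)-free graphs. \emph{SIAM J. Comput.} 30:1662--1677, 2000.

\bibitem{BKKM} H.~Broersma, T.~Kloks, D.~Kratsch, and H.~M\"uller. Independent sets in asteroidal triple-free graphs. \emph{SIAM J. Discrete Math.} 12:276--287, 1999.

\bibitem{COS} D.~G.~Corneil, S.~Olariu, and L.~Stewart. Asteroidal triple-free graphs. \emph{SIAM J. Discrete Math.} 10:399--430, 1997.

\bibitem{DGHKM} C.~Dallard, R.~Ganian, M.~Hatzel, M.~Krnc, and M.~Milani\v{c}. Graphs with at most two moplexes. arXiv:2106.10049.

\bibitem{DDKS} P.~Damaschke, J.~S.~Deogun, D.~Kratsch, and G.~Steiner. Finding Hamiltonian paths in cocomparability graphs using the bump number algorithm. \emph{Order} 8:383--391, 1992.

\bibitem{DS} J.~S.~Deogun and G.~Steiner. Polynomial algorithms for Hamiltonian cycle in cocomparability graphs. \emph{SIAM J. Comput.} 23:520--552, 1994.

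\bibitem{EGW} W.~Espelage, F.~Gurski, and E.~Wanke. How to solve NP-hard graph problems on clique-width bounded graphs in polynomial time. In \emph{Proc. WG 2001}, pages 117--128.

\bibitem{FGJKSS} F.~V.~Fomin, P.~A.~Golovach, N.~Jedli\v{c}kov\'a, J.~Kratochv\'il, D.~Sagunov, and K.~Simonov. Path cover, Hamiltonicity, and independence number: an FPT perspective. In \emph{Proc. STOC 2026}. arXiv:2403.05943.

\bibitem{IN} K.~Ioannidou and S.~D.~Nikolopoulos. The longest path problem is polynomial on cocomparability graphs. \emph{Algorithmica} 65:177--205, 2013.

\bibitem{JK} N.~Jedli\v{c}kov\'a and J.~Kratochv\'il. Hamiltonian path and Hamiltonian cycle are solvable in polynomial time in graphs of bounded independence number. arXiv:2309.09228.

\bibitem{KKM} T.~Kloks, D.~Kratsch, and H.~M\"uller. On the structure of graphs with bounded asteroidal number. \emph{Graphs Combin.} 17:295--306, 2001.

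\bibitem{KKN} T.~Koana, S.~Kumabe, and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927.

\bibitem{KM} D.~Kratsch and H.~M\"uller. Colouring AT-free graphs. In \emph{Proc. ESA 2012}, pages 707--718.

\bibitem{KMT} D.~Kratsch, H.~M\"uller, and I.~Todinca. Feedback vertex set on AT-free graphs. \emph{Discrete Appl. Math.} 156:1936--1947, 2008.

\bibitem{LB} C.~G.~Lekkerkerker and J.~Ch.~Boland. Representation of a finite graph by a set of intervals on the real line. \emph{Fund. Math.} 51:45--64, 1962.

\bibitem{MC} G.~B.~Mertzios and D.~G.~Corneil. A simple polynomial algorithm for the longest path problem on cocomparability graphs. \emph{SIAM J. Discrete Math.} 26:940--963, 2012.

\bibitem{Posa} L.~P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.} 14:359--364, 1976.

\bibitem{Rodl} V.~R\"odl. On universality of graphs with uniformly distributed edges. \emph{Discrete Math.} 59:125--134, 1986.

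\bibitem{Woodall} D.~R.~Woodall. The binding number of a graph and its Anderson number. \emph{J. Combin. Theory Ser. B} 15:225--255, 1973.

\end{thebibliography}

\end{document}
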